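\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\bbox}{\hfill\quad\rule{4pt}{8pt}\bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\par\medskip}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{}[section]

\title{Coarse tree-width and fat Halin minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coarse analogues of the grid theorem, of Menger's theorem, and of the
Erd\H{o}s--P\'osa theorem for planar minors are all known to be false. We prove
all three for Halin graphs. Let $H$ be a minor of a Halin graph; for example, $H$
may be any outerplanar graph, apex-forest or wheel. Then every graph with no
$c$-fat $H$ minor is quasi-isometric, with constants linear in $c$, to a graph whose
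tree-width is polynomial in $|V(H)|$. Such graphs also satisfy the coarse Menger
conjecture, with the optimal number of balls; and if $H$ is connected, it has the
coarse Erd\H{o}s--P\'osa property.
\end{abstract}

\section{Introduction}

Which graphs look, from far away, like graphs of bounded tree-width? Nguyen,
Scott and Seymour~\cite{AS1} answered this in terms of decompositions. Here we
are concerned with the obstructions.

Let us fix some notation. All graphs are finite. Distance in the graph $G$ under
discussion is denoted by $\dist$, and $B(X,r)$ is the set of vertices at distance
at most $r$ from $X$. When $X$ is a single vertex, this is a {\em ball of radius
$r$}. A {\em geodesic} is a shortest path between its ends. A set of vertices is
{\em connected} if it induces a non-null connected subgraph, and we often
identify a path or walk with its vertex set. A map $\phi:V(G)\to V(G')$ is an
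{\em $(L,C)$-quasi-isometry} if each of $\dist_G(u,v)$ and
$\dist_{G'}(\phi(u),\phi(v))$ is always at most $L$ times the other plus $C$, and
every vertex of $G'$ is within distance $C$ of the image of $\phi$. The theorem
of~\cite{AS1} (see also Hickingbotham~\cite{hick}) is:

\begin{thm}\label{source}
For all $k,r$ there exist $L,C$ such that, if $G$ has a tree-decomposition in
which every bag is covered by $k$ balls of radius $r$, then there is an
$(L,C)$-quasi-isometry from $G$ to a graph of tree-width at most $k$.
\end{thm}

The grid theorem of Robertson and Seymour~\cite{GM5} says that excluding a
planar graph as a minor bounds the tree-width. In the coarse setting, minors are
replaced by fat minors. For an integer $c\ge 1$, a {\em $c$-fat model} of $H$ in $G$
assigns a connected set $\eta(x)\subseteq V(G)$ to each $x\in V(H)\cup E(H)$,
such that
\begin{itemize}
\item $\eta(e)$ meets $\eta(v)$ whenever $v$ is an end of $e$; and
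\item $\dist(\eta(x),\eta(y))\ge c$ for all other pairs of distinct $x,y$.
\end{itemize}
If there is such a model, $H$ is a {\em $c$-fat minor} of $G$, and then so is every
minor of $H$. Georgakopoulos and Papasoglu~\cite{GP} proposed the following
``coarse grid theorem''.

\begin{thm}\label{conj}
{\bf False conjecture:} For every planar graph $H$ and every $c$, there exist
$k,L,C$ such that every graph with no $c$-fat $H$ minor admits an
$(L,C)$-quasi-isometry to a graph of tree-width at most $k$.
\end{thm}

Albrechtsen and Davies~\cite{AD} showed that this fails when $H$ is a large grid,
so the question now is for which $H$ it holds. The positive cases have been found
one at a time, by different methods: $K_3$~\cite{manning,GP},
$K_{2,3}$~\cite{chepoi}, $K_4$~\cite{K4}, $K_{2,t}$~\cite{K2t}, trees~\cite{AS3},
and most recently disjoint unions of cycles~\cite{ABBD}.

A {\em Halin graph} is obtained from a plane tree with at least four vertices, none of
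degree two, by adding a cycle through its leaves in their cyclic order. Let us call a
minor of a Halin graph a {\em Halin minor}. All the graphs just listed are Halin
minors. So are all outerplanar graphs, all apex-forests (graphs that become forests
when one vertex is deleted), all wheels, and all disjoint unions of Halin minors;
see \ref{halin}. Our main result is that \ref{conj} holds for all of them.

\begin{thm}\label{main}
Let $H$ be a Halin minor, and let $w\ge0$ be an integer such that every graph with no $H$
minor has tree-width at most $w$. There exists $\lambda$ such that for all $c\ge 1$,
every graph $G$ with no $c$-fat $H$ minor has a tree-decomposition in which every
bag is covered by $19(w+2)^4$ balls of radius $\lambda c$. Moreover, $G$ admits a
$(\lambda c,\lambda c)$-quasi-isometry to a graph of tree-width at most
$19(w+2)^4$.
\end{thm}

By a theorem of Chekuri and Chuzhoy~\cite{CC}, we may take $w$ polynomial in
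$|V(H)|$. For the particular graphs listed above, the cited papers give more
information about the target graph (for instance, that it has no $H$ minor), and
\ref{main} does not recover that.

The counterexample to \ref{conj} is built from a counterexample to the coarse
Menger conjecture of~\cite{two,GP}. That conjecture says that either there are
$k+1$ paths between two given sets that are pairwise far apart, or $k$ balls of
bounded radius meet all such paths. It is true for $k=1$~\cite{two,GP}, but Nguyen,
Scott and Seymour showed that it is false for $k=2$~\cite{counter}, even if we
allow any bounded number of balls~\cite{AS4}. We prove that excluding a fat Halin
minor restores it in full.

\begin{thm}\label{menger}
For every Halin minor $H$ and every $k\ge 0$, there exists $\lambda$ with the
following property. Let $c\ge1$, let $G$ have no $c$-fat $H$ minor, and let
$S,T\subseteq V(G)$. Then either there are $k+1$ paths between $S,T$, pairwise at
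distance at least $c$, or there are at most $k$ balls of radius $\lambda c$ whose
union meets every path between $S,T$.
\end{thm}

The hypothesis persists when $c$ is increased, so the paths can be required to be as
far apart as we like. Divoux, Nguyen, Scott and Seymour~\cite{AS5} proved the coarse
Menger conjecture for graphs that exclude $H$ as an {\em ordinary} minor, when $H$
has a plane drawing in which every region shares a vertex with the infinite region.
Every such $H$ is a Halin minor, so \ref{menger} extends their theorem to fat minors.
The conjecture also holds for graphs whose cycle space is generated by short
cycles~\cite{hyp}, and, with more balls, for proper minor-closed
classes~\cite{liu} (see also~\cite{BPP}). On the other hand, \ref{menger} fails
already for the octahedron $K_{2,2,2}$, which the graphs of~\cite{counter} exclude
as a fat minor~\cite{small}.

Our third result is a consequence of \ref{main}. We write $kH$ for the disjoint
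union of $k$ copies of $H$.

\begin{thm}\label{EP}
For every connected Halin minor $H$ and every $k\ge1$, there exist $f,\lambda$ such
that for all $c\ge1$ and every graph $G$, either $kH$ is a $c$-fat minor of $G$, or
there are at most $f$ balls of radius $\lambda c$ whose union meets every $c$-fat
model of $H$.
\end{thm}

For $H=K_3$, this is a form of the coarse Erd\H{o}s--P\'osa theorem of Albrechtsen,
Bonamy, Bourneuf and Davies~\cite{ABBD}, who obtain $f=O(k\log k)$ and a constant
$\lambda$ independent of $k$. There are planar graphs that do not have the coarse
Erd\H{o}s--P\'osa property~\cite{AD}.

Here is the idea of the proofs. A path that comes close to itself can be
shortened, but the shortcuts may come close to each other, and in general this can
go on for arbitrarily many rounds. In section~3 we show that a fat Halin minor is
the only reason for it to do so. Without one, every path can be moved a bounded
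distance to a ``thin'' path, which locally lies in boundedly many geodesics. In
section~4 we show that the connections made by a thin subgraph can be reproduced in
a fat minor. Together, these let us replace any bounded number of paths by a
fat minor, to which the classical theorems apply. In sections~5 and~6 we show that a
bounded number of paths is all that is needed.

\section{Halin minors and trellises}

For $h\ge1$, let $F_h$ be obtained from the complete binary tree with $2^h$ leaves
by adding a path through its leaves, from left to right.

\begin{thm}\label{halin}
Every Halin minor is a minor of some $F_h$. Every graph with a plane drawing in
which each region shares a vertex with the infinite region is a Halin minor.
\end{thm}
\Proof
Take a Halin graph, and root its tree at a leaf $x$. Subdivide the two edges of the
cycle at $x$, and regard the two new vertices as leaves adjacent to $x$. We obtain a
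rooted plane tree with a path through its leaves in order. By splitting vertices we
can make the tree binary, and the result is a minor of $F_h$ for large $h$.

For the second statement, surround the drawing by a circle. Draw a curve from each
finite region to the circle, meeting the drawing in just one vertex, in such a way
that no two curves cross and curves through the same vertex continue side by side.
Cutting along the curves splits these vertices into copies and leaves a forest. Join
each copy to the circle by an edge that follows the curves. The copies of a vertex
are joined to consecutive points of the circle, so the original graph is a minor of the
new one. By adding edges inside the circle to make the forest a tree, and then
adding further edges to the circle, we obtain a Halin graph. This proves
\ref{halin}.\bbox

The second statement applies to outerplanar graphs, apex-forests, wheels and the
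graphs $kF_h$. In particular, disjoint unions of Halin minors are Halin minors.

Let $G^c$ be the graph on $V(G)$ in which distinct vertices are adjacent if their distance
in $G$ is at most $c$. The next observation is due to Davies, Hickingbotham,
Illingworth and McCarty~\cite{DHIM}.

\begin{thm}\label{power}
Every connected set $X$ of $G^c$ can be enlarged to a connected set $X'$ of $G$, in
such a way that $\dist_G(X',Y')\ge c$ whenever $\dist_{G^c}(X,Y)\ge3$. Hence every
$3$-fat minor of $G^c$ is a $c$-fat minor of $G$.
\end{thm}
\Proof
Take $X'=B(X,c/2)$ in $G$, and note that $\dist_{G^c}(X,Y)\ge3$ implies
$\dist_G(X,Y)>2c$.\bbox

So we will work with the class $\G_h$ of graphs that do not have $F_h$ as a $3$-fat
minor. There will be two ways to find $F_h$, and one of them goes through the
following structure. An {\em $(m,n)$-trellis} consists of connected sets $R_i$ and $Z_{ij}$
$(1\le i\le m,\ 1\le j\le n)$ and $V_{ij}$ $(1\le i<m,\ 1\le j\le n)$, such that
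$R_i$ meets $Z_{ij}$, and $V_{ij}$ meets $Z_{ij}$ and $Z_{i+1,j}$, and all other
pairs of these sets have distance at least $50$.

\begin{thm}\label{trellis}
For every $h$ there exist $m,n\ge1$ such that no graph in $\G_h$ contains an
$(m,n)$-trellis.
\end{thm}
\Proof
Choose $g$ such that $F_h$ is a minor both of the $g\times g$ grid and of $K_{g,g}$.
Let $m=2g$, let $n$ be large, and suppose that $G$ contains an $(m,n)$-trellis. For
$J\subseteq\{1,\ldots,n\}$, let $R_i(J)=R_i\cup\bigcup_{j\notin J}Z_{ij}$. We say that
row $i$ is
\begin{itemize}
\item a {\em star on $J$} if there is a connected set $C_i\subseteq B(R_i(J),11)$
with $3\le\dist(C_i,Z_{ij})\le11$ for all $j\in J$;
\item a {\em path on $J$} if there is a $3$-fat model, contained in $B(R_i(\emptyset),10)$,
of the path with vertex set $J$ in increasing order, such that for each $j\in J$ the
set assigned to $j$ includes $Z_{ij}$, and all other sets of the model lie in
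$B(R_i(\{j\}),10)$.
\end{itemize}
Both properties pass to nonempty subsets of $J$ (the second by contracting edges of the path).

\claim{1}{For every $n'$, if $J$ is large enough, then each row is a star or a path
on some subset of $J$ of size $n'$.}

Fix $i$. For $j\in J$ let $Z_j^+=B(Z_{ij},10)$. In the subgraph induced on
$R_i\cup\bigcup_{j\in J}Z_j^+$, contract each $Z_j^+$ to a vertex $z_j$, and take a
minimal tree containing all these vertices. Each leaf of the tree is some $z_j$. If
there are many leaves, then row $i$ is a star on the corresponding set of indices: we
obtain $C_i$ by deleting the leaves and undoing the contractions.

Otherwise some path of the tree contains many of the $z_j$, and by the
Erd\H{o}s--Szekeres theorem, many of them occur in the order of their indices. For two
such indices $a<b$, let $T(a,b)$ be the connected set obtained from the part of the
path strictly between $z_a,z_b$ by undoing the contractions. By Ramsey's theorem,
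there is a large set $J'$ of these indices such that $\dist(T(a,b),T(a',b'))\le2$
holds either for all $a<b<a'<b'$ in $J'$, or for none. Rename the members of $J'$ as
$1,2,3,\ldots$. In the first case, join $T(1,2)$ to each of
$T(3,4),T(5,6),\ldots$ by a path of length at most two; the union shows that row $i$
is a star on a large set. In the second case, row $i$ is a path on
$\{6,12,\ldots,6n'\}$: assign $T(6u-2,6u+2)$ to $6u$, and $T(6u+1,6u+5)$ to the edge
between $6u$ and $6u+6$. This proves (1).

\medskip
By applying (1) to the rows in turn, we find a set $J$ of size $g$ on which every row
is a star or a path. Suppose that $g$ rows are paths on $J$. For each two consecutive
such rows $i<i'$ and each $j\in J$, take the set
$V_{ij}\cup Z_{i+1,j}\cup\cdots\cup V_{i'-1,j}$. Together with the $g$ path models, these
sets form a $3$-fat model of the $g\times g$ grid. If instead $g$ rows are stars on $J$,
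we obtain a $3$-fat model of $K_{g,g}$. Its vertices are given by the $g$ sets $C_i$ and, for
each $j\in J$, the union of all sets $Z_{ij}$ and $V_{ij}$; and its edges are given by shortest paths
between $C_i$ and $Z_{ij}$. In both cases $G\notin\G_h$. This proves
\ref{trellis}.\bbox

\section{Making a path thin}

A set $X\subseteq V(G)$, or a subgraph with vertex set $X$, is {\em $(q,L)$-thin}
if for every vertex $v$, the set $X\cap B(v,L)$ is covered by at most $q$ geodesics of
$G$. The following is the main step of the paper. It is essential that $q$ does not
depend on $L$.

\begin{thm}\label{thin}
For every $h$ there exists $q$, and for every $L\ge1$ there then exists $R$, such
that the following holds. If $G\in\G_h$ and $P$ is a path of $G$, then there is a
$(q,L)$-thin path with the same ends as $P$, contained in $B(P,R)$.
\end{thm}

We will use a coarse version of loop-erasure. Let $W$ be a walk with distinct ends,
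and let $r>0$ be even. The first {\em corner} is the first term of $W$. Given a
corner $u$ that is not the last term, the next corner is the last term of $W$ within
distance $r$ of $u$. Join each corner to the next by a geodesic, called a {\em step}.
The concatenation of the steps is the {\em $r$-shortcut} of $W$. We regard each corner
as a position in both walks. A corner or step is {\em proper} if it is not the last
one. Every proper step has length exactly $r$, and so has a {\em midpoint}.

\begin{thm}\label{shortcut}
In the $r$-shortcut of $W$:
\begin{itemize}
\item[\rm(a)] if $u,u'$ are proper corners and $u$ is earlier than $u'$, then every term of
$W$ from $u'$ onwards has distance at least $r$ from $u$;
\item[\rm(b)] if $x,x'$ belong to two proper steps that are neither equal nor
consecutive, with midpoints $\mu,\mu'$ respectively, then
$\dist(x,\mu)+\dist(x',\mu')\le\dist(x,x')$.
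\end{itemize}
\end{thm}
\Proof
Statement (a) is immediate from the choice of the corner after $u$. For (b), $x$ is at distance
$r/2-\dist(x,\mu)$ from an end of its step, and similarly for $x'$; and these two
ends have distance at least $r$, by (a).\bbox

So steps can only come close to each other near their midpoints, unless they are consecutive.
If the midpoints do not cluster at many different scales, a bounded number of further
shortcuts will make the walk thin. If they do, the clusters will give us the binary
tree of $F_h$. The path through its leaves is harder to find, because different parts
of $P$ may touch. To deal with this we take many successive shortcuts of $P$, and
use a different one for each edge of the path.

\bigskip
\noindent{\bf Proof of \ref{thin}.}\ \
Let $m,n$ be as in \ref{trellis}, and define
\[
f=2^h,\qquad t=m(f+1),\qquad D=2hm+1,\qquad
\eps_\tau=\frac{1}{4\cdot102^t\,(2f8^h)^\tau}\quad(0\le\tau\le m).
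\]
Choose an integer $p$ with $\eps_mp\ge n+t+100^{D+1}f$, and let $q=2pD+3$. All these
numbers depend only on $h$. Given $L$, which we may assume is an integer, let
\[
s_j=1000L\cdot100^j\quad(0\le j\le D),\qquad
r_l=100^{t+1-l}s_D\quad(1\le l\le t+1),
\]
and let $R=2r_1$. We may assume that $P$ has distinct ends. Let $Q_0=P$, and for
$1\le l\le t$ let $Q_l$ be the $r_l$-shortcut of $Q_{l-1}$.

Let $U_0$ be the set of midpoints of proper steps of $Q_t$. For $0\le j\le D$, let
$Y_j$ be a maximal subset of $U_j$ whose members pairwise have distance at least
$s_j$; and for $j<D$, let $U_{j+1}$ be the set of all $v\in V(G)$ with
$|Y_j\cap B(v,3s_j)|\ge p$.

\claim{1}{If $U_D=\emptyset$, then the required path exists.}

Let $W_0=Q_t$. For $0\le j<D$, construct $W_{j+1}$ by following $W_j$, with the
following rule. Whenever the current vertex lies in $B(y,2s_j)$ for some $y\in Y_j$
that has not yet been used, go by a geodesic to $y$, and then by a geodesic to the
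last term of $W_j$ in $B(y,2s_j)$, and continue from there. We call the union of these
two geodesics a {\em $j$-detour}. There is at most one for each $y\in Y_j$. Every
vertex of $W_{j+1}$ that is in no $j$-detour belongs to $W_j$ and is outside
$B(Y_j,2s_j)$, and so has distance more than $s_j$ from $U_j$. Since $U_D=\emptyset$, it
follows that each vertex of $W_D$ either
\begin{itemize}
\item belongs to $Q_t$ and has distance more than $s_0$ from $U_0$; or
\item for some $j<D$, belongs to a $j$-detour and not to $U_{j+1}$.
\end{itemize}
Consider a ball of radius $L$. By \ref{shortcut}(b), its vertices of the first kind are
covered by three steps of $Q_t$, namely two consecutive ones and the last. If it
contains a vertex $x$ of the second kind, for a given $j$, then every $j$-detour
meeting the ball comes from a member of $Y_j\cap B(x,3s_j)$, and there are fewer than
$p$ of these. Hence $W_D$ is $(q,L)$-thin. It lies within distance
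$\sum_{l\le t}r_l+\sum_{j<D}2s_j\le R$ of $P$, and includes a path between the ends of $P$. This proves (1).

\medskip
We assume from now on that there exists $z\in Y_D$, and will obtain a contradiction.
Make an auxiliary tree with root $z$, whose nodes of {\em height} $j$ are members of
$Y_j$, by giving each node $y$ of height $j\ge1$ exactly $p$ children in
$Y_{j-1}\cap B(y,3s_{j-1})$. Distinct nodes of height $j$ have distance at least $s_j$,
and all descendants of a node $y$ of height $j$ lie in $B(y,s_j/25)$, so this is indeed
a tree. If $A$ is a set of leaves below a node of height $j$, its {\em density} at
that node is $|A|/p^j$. For each leaf, choose a proper step of $Q_t$ of which it is the
midpoint, and identify the leaf with this step. We write $a<b$ if the step $a$ is
earlier than $b$.

Let $a$ be a proper step of $Q_t$. Put $a_t=a$, and let $e_{t+1}(a)$ be its midpoint. For
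$l=t,t-1,\ldots,1$, let $e_l(a)$ be the corner at which $a_l$ ends. This is a position
in $Q_{l-1}$, and if $l>1$ we let $a_{l-1}$ be the last step of $Q_{l-1}$ that contains
this position. Let $\Lambda_l(a)$ be the subpath of $a_l$ from $e_{l+1}(a)$ to $e_l(a)$.
The union of $\Lambda_t(a),\ldots,\Lambda_1(a)$ is the {\em leg} of $a$. Each of the maps
$a\mapsto a_l$ is weakly order-preserving.

\claim{2}{There is a set $A$ of leaves, of density at least $\eps_0$ at $z$, such that for
$1\le l\le t$ the steps $a_l$ $(a\in A)$ are proper, no two of them are equal or
consecutive, and for each $a\in A$:
\begin{itemize}
\item $e_{l+1}(a)$ is within distance $0.52r_{l+1}$ both of $z$ and of the midpoint of $a_l$;
\item $e_{l+1}(a)$ divides $a_l$ into two paths of length at most $0.51r_l$, and
$\Lambda_l(a)\subseteq B(z,0.52r_l)$;
\item if $l<t$, every term of $Q_l$ from $e_{l+1}(a)$ onwards has distance at least
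$0.48r_{l+1}$ from $z$.
\end{itemize}}

By \ref{shortcut}(a), a step of $Q_l$ contains at most $102$ corners of $Q_{l+1}$.
Hence it equals $a_l$ for at most $102^t$ steps $a$. List the leaves in order, keep
the first and every $(2\cdot102^t)$th after it, and then discard the last of these.
Now for each $l$, the steps $a_l$ are proper, and no two are equal or consecutive.

Next we arrange the first two bullets, for $l=t,t-1,\ldots,1$ in turn. At each stage we already
know that $\dist(z,e_{l+1}(a))\le0.52r_{l+1}$ for every remaining $a$; for $l=t$ this is because
$r_{t+1}=s_D$. So by \ref{shortcut}(b), there is at most one $a$ for which $e_{l+1}(a)$ has
distance more than $0.52r_{l+1}$ from the midpoint of $a_l$. Discard it. The first
bullet now holds, and the second follows since $r_l=100r_{l+1}$.

Finally, discard the first remaining leaf $a^0$. The corner $e_{l+1}(a^0)$ is within
distance $0.52r_{l+1}$ of $z$, so the third bullet follows from \ref{shortcut}(a). At least
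$2\eps_0p^D-t-2\ge\eps_0p^D$ leaves remain. This proves (2).

\claim{3}{Let $a,b\in A$. Then $\dist(\Lambda_l(a),\Lambda_{l'}(b))\ge s_0/2$, unless $a=b$
and $|l-l'|\le1$. Moreover, $\dist(\Lambda_t(a),\Lambda_t(b))$ is at least half the distance
between the midpoints of $a$ and $b$.}

The second assertion follows from \ref{shortcut}(b), and it implies the first when $l=l'=t$.
We may assume that $l\le l'$ and $l<t$; write $r=r_{l+1}$. If $l'\ge l+2$, then by (2),
$\Lambda_{l'}(b)$ is within distance $0.01r$ of $z$, while $\Lambda_l(a)$ has distance at least
$0.48r$ from $z$, and the claim holds. So we assume that $a\ne b$ and $l'\le l+1$.

Suppose that $l'=l$, and say $a<b$. Let $x\in\Lambda_l(a)$ and $x'\in\Lambda_l(b)$ have distance
$\delta$. By \ref{shortcut}(b), $x$ is within distance $\delta$ of the midpoint of $a_l$, and so
$\dist(e_{l+1}(a),x')\le0.52r+2\delta$. By \ref{shortcut}(a) this distance is at least $r$.
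Hence $\delta\ge0.24r$.

Now suppose that $l'=l+1$, and that some $x'\in\Lambda_{l+1}(b)$ has distance less than $0.01r$
from $\Lambda_l(a)$. Then $\dist(x',z)>0.47r$. The path $\Lambda_{l+1}(b)$ starts within distance
$0.01r$ of $z$ and has length at most $0.51r$, so $x'$ is within distance $0.05r$ of its last
vertex, which belongs to $\Lambda_l(b)$. This contradicts the previous paragraph. Since
$0.01r\ge s_0$, this proves (3).

\medskip
For $1\le l<t$ and $a<b$ in $A$, the {\em rail} $\Pi_l(a,b)$ is the part of $Q_l$ from
$e_{l+1}(a)$ to $e_{l+1}(b)$. It meets $\Lambda_{l+1}(a)$ and $\Lambda_{l+1}(b)$.

\claim{4}{The rail $\Pi_l(a,b)$ has distance at least $s_0$ from
\begin{itemize}
\item $B(z,s_D)$, and each $\Lambda_{l'}(a')$ with $l'\ge l+2$ and $a'\in A$; and from
\item each $\Lambda_{l'}(a')$ and each rail $\Pi_{l'}(a',b')$, where $l'<l$ and $a'\in A$ with $a'\ge b$.
\end{itemize}}

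The first bullet follows from (2), by comparing distances from $z$. For the second, let
$Q_i^-$ and $Q_i^+$ be the parts of $Q_i$ up to $e_{i+1}(b)$ and from $e_{i+1}(b)$ onwards,
respectively. By (2), for $i\ge1$, every vertex of $Q_i^-$ is within distance $0.51r_i$ of a corner of
$Q_i$ that is earlier than $e_i(b)$. Such a corner belongs to $Q_{i-1}^-$, and by
\ref{shortcut}(a) it has distance at least $r_i$ from $Q_{i-1}^+$. Applying this for
$i=l,l-1,\ldots,l'+1$, we find that
\[
\dist(Q_l^-,Q_{l'}^+)\ge r_{l'+1}-0.51(r_{l'+1}+\cdots+r_l)\ge0.48r_{l'+1}.
\]
Since $\Pi_l(a,b)$ is part of $Q_l^-$, and $\Lambda_{l'}(a')$ and $\Pi_{l'}(a',b')$ are parts of
$Q_{l'}^+$, this proves (4).

\medskip
We intend to use rails as the edges between consecutive leaves of $F_h$. The one thing
that (4) does not prevent is that a rail touches later legs. But if that happens too
often, we obtain a trellis. Let us make this precise. For $0\le\tau<m$ and $1\le i\le f$, let
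\[
l(\tau,i)=t-\tau(f+1)-i;
\]
thus $1\le l(\tau,i)<t$. A {\em stack of size $\tau$}, where $0\le\tau\le m$, consists of rails
$\Pi^\sigma=\Pi_{l^\sigma}(a^\sigma,b^\sigma)$ $(0\le\sigma<\tau)$, a node $y$ of height $D-2h\tau$,
and a set $A'\subseteq A$ of leaves below $y$ with density at least $\eps_\tau$ at $y$, such that
for $0\le\sigma<\tau$:
\begin{itemize}
\item $l^\sigma=l(\sigma,i)$ for some $i$ with $1\le i<f$;
\item $b^\sigma<a^{\sigma+1}$ if $\sigma+1<\tau$, and $b^\sigma$ is earlier than every member of $A'$; and
\item $\Pi^\sigma$ is within distance two of the leg of every member of $A'$.
\end{itemize}
There is a stack of size zero, with $y=z$ and $A'=A$.

\claim{5}{There is no stack of size $m$.}

Suppose that there is one. Then $|A'|\ge\eps_mp\ge n$, and $l^\sigma\ge l^{\sigma+1}+3$ for $0\le\sigma<m-1$.
For $b\in A'$, define
\[
R_\sigma=B(\Pi^\sigma,2),\qquad
Z_{\sigma b}=\Lambda_{l^\sigma+1}(b)\cup\Lambda_{l^\sigma}(b),\qquad
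V_{\sigma b}=\bigcup_{l^{\sigma+1}+1<l<l^\sigma}\Lambda_l(b),
\]
the last only for $\sigma<m-1$. The set $R_\sigma$ meets the leg of $b$, and by (4) it can only do so in
$Z_{\sigma b}$. By (3) and (4), these sets form an $(m,|A'|)$-trellis, contrary to \ref{trellis}. This
proves (5).

\medskip
Fix a stack of maximum size $\tau<m$, with $y$ and $A'$ as above. We will select some nodes of the
auxiliary tree, starting with $y$ and going down $2h$ levels. We select two children of each selected
node whose depth below $y$ is even and less than $2h$, and one child of each selected node of odd depth.
So the selected nodes form the complete binary tree with $f$ leaves, with every edge subdivided once,
and they all have height at least one. For a selected node $x$ of depth less than $2h$, let $X(x)$ be the union of
geodesics from $x$ to its selected children, one for each child.

\claim{6}{We can make the selection so that
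\begin{itemize}
\item if $x'$ is selected and has height $j$, and $x$ is a selected ancestor of $x'$ at least two levels
above it, then $\dist(x',X(x))\ge s_j/4$; and
\item if $y_1,\ldots,y_f$ are the selected nodes of depth $2h$, from left to right, then there are sets
$A_1,\ldots,A_f\subseteq A'$, where $A_i$ is below $y_i$ with density at least $8^{-h}\eps_\tau$, and
every member of $A_i$ is earlier than every member of $A_{i+1}$.
\end{itemize}}

We work downwards, and give each selected node a subset of $A'$ below it, starting with $A'$ at $y$.
Suppose that the set given to a node $x_0$ of height $j+1$ has density $\eps\ge\eps_m$. Then at least
$\eps p/2\ge56h+2$ children of $x_0$ have below them a part of this set with density at least $\eps/2$.
The children pairwise have distance between $s_j$ and $6s_j$, so at most $14$ of them have distance
less than $s_j/4$ from any one geodesic. The sets $X(x)$, for the selected strict ancestors $x$ of $x_0$,
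consist of at most $4h$ geodesics in total. Hence there are two children that satisfy the first bullet and
have density at least $\eps/2$.

If only one child is needed, take either. If two are needed, compare the medians of their two sets. Make
the child with the earlier median the left child, and keep the part of its set up to and including the
median; for the other child, keep the part from its median onwards. The density falls by a factor of at most
eight every two levels, and so it always remains at least $8^{-h}\eps_\tau\ge\eps_m$. This proves (6).

\medskip
Write $l_i=l(\tau,i)$. We will choose $b_i\in A_i$ for $1\le i\le f$, and put
$\Pi_i=\Pi_{l_i}(b_i,b_{i+1})$ for $1\le i<f$.

\claim{7}{We can choose $b_1,\ldots,b_f$ so that the leg of $b_i$ has distance at least three from
$\Pi_1,\ldots,\Pi_{i-2}$, and from $X(x)$ for every selected node $x$ of depth less than $2h$.}

We choose them in order. The sets $X(x)$ consist of at most $4f$ geodesics in total, each of length at most
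$s_D=100^Ds_0$. By (3), each such geodesic is within distance two of at most $4\cdot100^D$ legs of members of
$A$. This rules out at most $16f\cdot100^D<|A_i|/2$ members of $A_i$, since $|A_i|\ge\eps_mp$.

Now let $i'\le i-2$. Fewer than $|A_i|/(2f)$ members of $A_i$ have legs within distance two of $\Pi_{i'}$. For
otherwise these members would have density at least $\eps_{\tau+1}$ at $y_i$, and by adding the rail
$\Pi_{i'}$ we would obtain a stack of size $\tau+1$. So some member of $A_i$ is not ruled out. This proves (7).

\medskip
For $1\le i\le f$, let $X(y_i)$ be a geodesic from $y_i$ to the midpoint of $b_i$. We assign connected sets to the
vertices and edges of $F_h$ as follows:
\begin{itemize}
\item the sets $X(x)$, for $x$ of even depth less than $2h$, to the non-leaf vertices of the binary tree;
\item the sets $X(x)$, for $x$ of odd depth, to the edges of the binary tree;
\item $X(y_i)\cup\bigcup_{l>l_i}\Lambda_l(b_i)$ to the $i$th leaf; and
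\item $\Pi_i$ to the edge between the $i$th and $(i+1)$st leaves.
\end{itemize}
The set of each edge meets the sets of its ends. Let us check the distances.

If a selected node $x$ has height $j$, then $X(x')\subseteq B(x,s_j/25)$ for $x'=x$ and for every selected
descendant $x'$ of $x$. Siblings of height $j$ have distance at least $s_j$, so $\dist(X(x),X(x'))\ge3$ when neither
of $x,x'$ is an ancestor of the other. The same holds when one is at least two levels above the other, by (6).

The legs of $b_1,\ldots,b_f$ pairwise have distance at least three by (3), and they have distance at least three from
the sets in the first two bullets by (7). Let $i\ne i'$, and let $y_i$ have height $j$. The path $X(y_i)$ lies within distance
$s_j/25$ of the midpoint of $b_i$. This midpoint has distance at least $0.92s_j$ from the midpoint of $b_{i'}$, and so at least
$0.46s_j$ from $\Lambda_t(b_{i'})$, by (3). The rest of the leg of $b_{i'}$ has distance at least $0.48r_t$ from $z$, by (2),
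while $X(y_i)\subseteq B(z,s_D)$. Thus $X(y_i)$ has distance at least three from the leg of $b_{i'}$.

Finally, by (4), the rails $\Pi_i$ have distance at least three from each other, and from all the sets $X(x)$, since the
latter lie in $B(z,s_D)$. If $i'<i$, the set of the $i'$th leaf only uses paths $\Lambda_l(b_{i'})$ with $l\ge l_i+2$, so it has
distance at least three from $\Pi_i$ by (4). If $i'>i+1$, the same holds by (7).

We have found a $3$-fat model of $F_h$, a contradiction. This proves \ref{thin}.\bbox

\section{From thin subgraphs to fat minors}

The result of this section holds in every graph. Its proof makes local changes in a bounded number of rounds, at
decreasing scales; this is in the spirit of Mackay's construction of quasi-arcs in doubling spaces~\cite{mackay}.

\begin{thm}\label{fatten}
For all $q,d\ge1$ there exist $L,R$ with the following property. Let $X$ be a $(q,L)$-thin subgraph of a graph $G$, and let
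$W\subseteq V(X)$ be a set of vertices pairwise at distance at least $L$. Then there are a graph $\Gamma$ with
$W\subseteq V(\Gamma)\subseteq V(X)$, and a map $\phi:V(X)\to V(\Gamma)$ fixing each vertex of $\Gamma$, such that
\begin{itemize}
\item $\Gamma$ has a $d$-fat model $\eta$ in $G$, with $v\in\eta(v)$ for each $v\in V(\Gamma)$; and
\item for every path $P$ of $X$, with ends $x,y$ say, there is a path of $\Gamma$ between $\phi(x),\phi(y)$ with all its vertices
in $B(P,R)$.
\end{itemize}
\end{thm}
\Proof
Let $g=(13q)^2$, $r=1000^gd$, $L=6r$ and $R=(4g+1)r$. Extend $W$ to a maximal set $N\subseteq V(X)$ of vertices pairwise at
distance at least $r$, and let $\phi(x)$ be a member of $N$ nearest to $x$; so $\dist(x,\phi(x))<r$. For each two distinct $u,v\in N$
with $\dist(u,v)\le2r$, choose a geodesic $\gamma_{uv}$ between them.

Since $X$ is thin, a ball of radius $6r$ contains at most $13q$ members of $N$. If one of the chosen geodesics is within distance $2r$ of
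$\gamma_{uv}$, then both its ends are in $B(u,6r)$. Hence we can colour the chosen geodesics with colours $1,\ldots,g$ so that any
two with the same colour have distance more than $2r$.

\claim{1}{For $0\le i\le g$, with $s=r/1000^i$, there is a loopless multigraph $\Gamma_i$ with vertex set $N$, and an $s$-fat
model $\eta$ of $\Gamma_i$, such that
\begin{itemize}
\item $v\in\eta(v)\subseteq B(v,4ir)$ for each $v\in N$;
\item for each edge $e=uv$, $\eta(e)$ is a geodesic of length $s$ from $\eta(u)$ to $\eta(v)$; and
\item if $\gamma_{uv}$ has colour at most $i$, then $u,v$ are joined by a path of $\Gamma_i$ with all its vertices in $B(\{u,v\},4ir)$.
\end{itemize}}

For $i=0$, take $\eta(v)=\{v\}$ and no edges. Suppose that we have $\Gamma_i$ and $\eta$ for some $i<g$, and let $\kappa=s/100$ and
$s'=s/1000$. We call the vertices and edges of $\Gamma_i$ its {\em elements}, and say that a vertex of $G$ is {\em near} an element $x$ if
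it is within distance $\kappa$ of $\eta(x)$.

Let $\gamma=\gamma_{uv}$ have colour $i+1$. Put $x_0=u$. Given $x_j$, let $\alpha_j$ be the last vertex of $\gamma$ near $x_j$. If
$\alpha_j=v$, stop; then $x_j$ is $v$ or an edge incident with $v$. Otherwise let $\beta_j$ be the first vertex after $\alpha_j$ that is near some
element, and let $x_{j+1}$ be such an element. The elements $x_0,x_1,\ldots$ are distinct.

Whenever $x_j,x_{j+1}$ are not an edge and one of its ends, we call the subpath of $\gamma$ between $\alpha_j,\beta_j$ a {\em bridge}. It has
length at least $0.98s$. None of its internal vertices is near any element, so it has distance at least $\kappa$ from every set of the model.
Join $\alpha_j$ to $\eta(x_j)$, and $\beta_j$ to $\eta(x_{j+1})$, by geodesics of length $\kappa$, and call the other ends of these geodesics
{\em feet}. Choose a subpath of the bridge of length $s'$, at distance at least $0.4s$ from both its ends, and call it a {\em new link}. Each of the two
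remaining parts of the bridge, together with the geodesic to its foot, is an {\em arm}. We do this for every geodesic of colour $i+1$.

Now let $e=ab$ be an edge of $\Gamma_i$. At most one geodesic of colour $i+1$ has a vertex near $e$, so at most two feet have been chosen for $e$.
Among the three subpaths of $\eta(e)$ of length $s'$ that start at distance $0.3s$, $0.5s$ and $0.7s$ from its end in $\eta(a)$, choose one with distance at
least $0.05s$ from these feet. Call it an {\em old link}. Add the two remaining parts of $\eta(e)$ to $\eta(a)$ and $\eta(b)$ respectively. When this has been
done for all edges, we call the set obtained from $\eta(a)$ the {\em core} of $a$.

Since $\eta$ is $s$-fat, each $\eta(e)$ is a shortest path between the sets of the ends of $e$. It follows that the cores and old links form an $s'$-fat model of
$\Gamma_i$, and that
\begin{quote}
$(*)$ every foot lies in a core, and has distance at least $0.05s$ from all other cores and from all old links.
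\end{quote}
Add each arm to the core that contains its foot. If the two arms of a bridge are added to the same core, discard its new link; otherwise let the link represent a
new edge between the corresponding vertices. This defines $\Gamma_{i+1}$ and its model.

We must check that the model is $s'$-fat. Bridges have distance at least $\kappa$ from all cores and old links. So by $(*)$, each arm has distance at least $\kappa$ from all
old links and from all cores but its own. Arms and new links that come from different geodesics have distance more than $r$. Consider those from one geodesic $\gamma$, and
recall that each arm lies within distance $\kappa$ of its part in $\gamma$. A new link has distance at least $0.39s$ from every other new link, and from every arm except its
own two; and those two arms have distance exactly $s'$. Lastly, suppose that arms of two different bridges have distance less than $s'$. Then their parts in $\gamma$ have
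distance less than $2\kappa+s'$. Since $\gamma$ is a geodesic, these are the arms at the ends of the two bridges that face each other, and those ends have distance less than
$2\kappa+s'$. So the two feet have distance less than $4\kappa+s'<0.05s$, and by $(*)$ the arms were added to the same core. Thus the model is $s'$-fat.

Every vertex added to $\eta(a)$ is within distance $s+\kappa+2r\le4r$ of it, so the first bullet holds, and the second is clear. For the third, let $\gamma_{uv}$ have colour
$i+1$. The vertices among $x_0,x_1,\ldots$, together with the ends of the edges among them, form a connected set of $\Gamma_{i+1}$ containing $u$ and $v$. Each of them is within
distance $4ir+s+\kappa+2r\le4(i+1)r$ of $u$. This proves (1).

\medskip
Let $\Gamma$ be obtained from $\Gamma_g$ by keeping one edge from each parallel class. If $xy$ is an edge of $X$, then $\dist(\phi(x),\phi(y))\le2r$, and so $\phi(x),\phi(y)$ are joined
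by a path of $\Gamma$ with its vertices in $B(\{x,y\},R)$. Applying this to the edges of $P$ proves \ref{fatten}.\bbox

\section{The proof of \ref{menger}}

By \ref{power}, to prove \ref{menger} it suffices to apply the next result to $G^c$, with $d=3$ and with $h$ chosen so that $H$ is a minor of $F_h$.

\begin{thm}\label{menger2}
For all $h,d\ge1$ and $k\ge0$, there exists $\ell(h,k,d)\ge1$ with the following property. If $G\in\G_h$ and $S,T\subseteq V(G)$, then either there are $k+1$ paths between $S,T$,
pairwise at distance at least $d$, or there are at most $k$ balls of radius $\ell(h,k,d)$ whose union meets every path between $S,T$.
\end{thm}
\Proof
We use induction on $k$; the case $k=0$ is trivial. Let $q$ be as in \ref{thin}, and write $R(L)$ for the number $R$ given there. Let $t=k+(k+1)(13q)^k$. Let $L_0,R_0$ be given by
\ref{fatten}, with $t(q+2)$ in place of $q$. Define
\[
\rho=R(L_0)+R_0,\qquad d'=6\rho+2R(6\rho)+1,\qquad
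\ell(h,k,d)=\max(3\rho,\ell(h,k-1,d')).
\]
Suppose that the second outcome of the theorem does not hold.

\claim{1}{There is a set $\mathcal P$ of at most $t$ paths between $S,T$, such that no union of $k$ balls of radius $\rho$ meets them all.}

By the inductive hypothesis, there are $k$ paths between $S,T$, pairwise at distance at least $d'$. By \ref{thin}, there are therefore $(q,6\rho)$-thin paths $P_1,\ldots,P_k$ between $S,T$,
pairwise at distance more than $6\rho$. Let $N_i$ be a maximal subset of $V(P_i)$ whose members pairwise have distance at least $\rho$. A ball of radius $6\rho$ contains at most $13q$ members of
$N_i$. So we can colour $N_i$ with $13q$ colours, such that vertices with the same colour have distance more than $6\rho$.

Suppose that we choose one colour class from each $N_i$, and call the balls of radius $3\rho$ centred at the chosen vertices {\em zones}. The zones are pairwise disjoint. Contract each zone to a
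vertex, and replace every other vertex by $k+1$ copies of itself. No $k$ zones separate $S$ from $T$, so no $k$ vertices separate the corresponding sets in the new graph. By Menger's theorem, we obtain
$k+1$ paths of $G$ between $S,T$ such that each zone meets at most one of them.

Let $\mathcal P$ consist of $P_1,\ldots,P_k$, and these $k+1$ paths for each of the $(13q)^k$ choices. Suppose that the union of $k$ balls of radius $\rho$ meets every member of $\mathcal P$. No such ball meets two
of $P_1,\ldots,P_k$, so we may assume that the $i$th ball meets $P_i$. Then it is contained in $B(x_i,3\rho)$ for some $x_i\in N_i$. For the choice given by the colours of $x_1,\ldots,x_k$, each of the $k$ balls
lies in a zone, and so one of the $k+1$ corresponding paths misses them all, a contradiction. This proves (1).

\medskip
By \ref{thin}, for each $P\in\mathcal P$ there is a $(q,L_0)$-thin path $P'\subseteq B(P,R(L_0))$ with the same ends. Extend each $P'$ at both ends by new pendant paths of length $L_0$. Let $G^+$ be the resulting
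graph, let $X$ be the union of the extended paths, and let $S^+,T^+$ be the sets of their new ends, on the side of $S$ and of $T$ respectively. Distances between vertices of $G$ are unchanged, and $X$ is
$(t(q+2),L_0)$-thin in $G^+$. Apply \ref{fatten} to $G^+$ and $X$, with $W=S^+\cup T^+$, to obtain $\Gamma$ and $\eta$.

Suppose that some $Z\subseteq V(\Gamma)$ with $|Z|\le k$ meets every path of $\Gamma$ between $S^+,T^+$. Then every extended path is within distance $R_0$ of $Z$. Replace each vertex of $Z$ on a pendant path by the
vertex of $G$ where that path is attached. Now every $P'$ is within distance $R_0$ of $Z$, and so every $P\in\mathcal P$ is within distance $\rho$ of $Z$, contrary to (1).

By Menger's theorem, then, $\Gamma$ has $k+1$ disjoint paths between $S^+,T^+$. Under $\eta$, they give $k+1$ connected sets of $G^+$, pairwise at distance at least $d$, each meeting both $S^+$ and $T^+$. Each includes a
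path of $G$ between $S,T$. This proves \ref{menger2}, and hence \ref{menger}.\bbox

\section{The proofs of \ref{main} and \ref{EP}}

We first find balanced separators.

\begin{thm}\label{sep}
Let $H,w$ be as in \ref{main}. For every $N$ there exists $\rho\ge1$ with the following property. Let $G$ have no $3$-fat $H$ minor, and let $x_1,\ldots,x_n$ be vertices of $G$, not necessarily distinct, where $n\le N$.
Then there exists $Z\subseteq V(G)$ with $|Z|\le w+1$, such that each component of $G\setminus B(Z,\rho)$ contains $x_i$ for at most $2n/3$ values of $i$.
\end{thm}
\Proof
Choose $h$ such that $H$ is a minor of $F_h$; thus $G\in\G_h$. Let $q$ be as in \ref{thin}, let $k=w+1$, and let $t=4^N(k+1)+N$. Let $L,R_0$ be given by \ref{fatten}, with $tq$ and $3$ in place of $q$ and $d$, and let $R_1$
be given by \ref{thin} for this $L$. Put $d=2(R_0+R_1)+1$ and $\rho=\ell(h,k,d)$.

For $I\subseteq\{1,\ldots,n\}$, let $X_I=\{x_i:i\in I\}$. For each pair $(I,J)$ such that there are $k+1$ paths between $X_I,X_J$ pairwise at distance at least $d$, choose $k+1$ such paths. Let $\mathcal P$ consist of all the
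chosen paths, and the one-vertex paths $x_1,\ldots,x_n$; so $|\mathcal P|\le t$. Apply \ref{thin} to each member of $\mathcal P$, and apply \ref{fatten} to the union of the resulting paths, with $W=\emptyset$. We obtain a $3$-fat
minor $\Gamma$ of $G$ and a map $\phi$, such that whenever $P\in\mathcal P$ has ends $x_i,x_j$, some path of $\Gamma$ between $\phi(x_i),\phi(x_j)$ has all its vertices in $B(P,R_0+R_1)$.

Since $\Gamma$ has no $H$ minor, its tree-width is at most $w$. By the standard separator lemma for tree-width~\cite{GM2}, it has a separation $(A,A')$ with $|A\cap A'|\le k$, such that each of $A\setminus A'$ and $A'\setminus A$
contains $\phi(x_i)$ for at most $2n/3$ values of $i$. Let $I=\{i:\phi(x_i)\in A\}$ and $J=\{i:\phi(x_i)\in A'\}$. Every member of $\mathcal P$ between $X_I,X_J$ is within distance $R_0+R_1$ of $A\cap A'$. So no $k+1$ of them are
pairwise at distance at least $d$, and from the choice of $\mathcal P$, there are no $k+1$ such paths in $G$.

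By \ref{menger2}, there exists $Z$ with $|Z|\le k$ such that $B(Z,\rho)$ meets every path between $X_I,X_J$. For each component of $G\setminus B(Z,\rho)$, the indices $i$ such that it contains $x_i$ all belong to $I\setminus J$, or
all belong to $J\setminus I$. This proves \ref{sep}.\bbox

It remains to pass from separators to a tree-decomposition. The usual recursion keeps the boundary of the current piece covered by a few balls, and separates their centres. The difficulty is that one ball of the separator may be close
to all the centres, so that we are forced to merge balls, and the radii grow. This problem was raised by Abrishami, Czy\.zewska, Kluk, Pilipczuk, Pilipczuk and Rz\k{a}\.zewski~\cite{abrishami}, and we borrow from them the idea of giving
each ball a cost exponential in its radius. We will keep the total cost bounded by looking at its digits.

\begin{thm}\label{decomp}
Let $b\ge2$ and $\rho\ge1$ be integers, and let $N=18b^4$. Suppose that for every sequence of at most $N$ vertices of $G$, there exists $Z\subseteq V(G)$ with $|Z|<b$ such that each component of $G\setminus B(Z,\rho)$ contains at most
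$2N/3$ terms of the sequence. Then $G$ has a tree-decomposition in which every bag is covered by $19b^4$ balls of radius $(N+2)\rho$.
\end{thm}
\Proof
We consider lists of pairs $(x,j)$, where $x\in V(G)$ and $j\ge1$ is an integer. Such a pair {\em covers} $B(x,j\rho)$ and has {\em cost} $b^j$. A list is {\em cheap} if it has at most $N$ terms and its total cost is less than $b^{N+3}$. In
a cheap list, every pair has $j\le N+2$.

\claim{1}{Every cheap list has total cost at most $b^{N+3}-b^3$.}

A sum of at most $N$ powers of $b$ has at most $N$ nonzero digits in base $b$. But every integer strictly between $b^{N+3}-b^3$ and $b^{N+3}$ has at least $N+1$. This proves (1).

\medskip
For $C\subseteq V(G)$, let $\partial C$ be the set of vertices outside $C$ with a neighbour in $C$. We prove the following by induction on $|C|$: if $C$ is connected and some cheap list covers $\partial C$, then $G[C\cup\partial C]$ has a
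tree-decomposition with a bag including $\partial C$, in which every bag is covered by $19b^4$ balls of $G$ of radius $(N+2)\rho$. The theorem follows by applying this to the components of $G$.

Take a cheap list covering $\partial C$, and apply the hypothesis to the first coordinates of its terms. Add a vertex of $C$ to the resulting set $Z$. Thus $|Z|\le b$, and $U=B(Z,\rho)$ meets $C$.

\claim{2}{If $C'$ is the vertex set of a component of $G[C\setminus U]$, then some cheap list covers $\partial C'$.}

Let $K$ be the vertex set of the component of $G\setminus U$ that includes $C'$. Then $\partial C'\subseteq U\cup(K\cap\partial C)$. We will modify the list so that it covers the latter set.

Suppose that $(x,j)$ is a term with $x\notin K$ and $\dist(x,Z)>3\rho$. If it covers some $y\in K$, then a geodesic from $x$ to $y$ meets $B(z,\rho)$ for some $z\in Z$, at a vertex with distance more than $2\rho$ from $x$. Hence
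$\dist(z,y)<(j-1)\rho$. So we may replace $(x,j)$ by the pairs $(z,j-1)$ $(z\in Z)$, or just delete it if $j=1$. This does not increase the total cost. Do this for all such terms, and then add the pairs $(z,1)$ $(z\in Z)$, which cover $U$. These
cost at most $b^2$ in all, so by (1) the total cost is still less than $b^{N+3}$.

At most $2N/3$ of the original terms have first coordinate in $K$. Divide all other terms of the new list into groups, one for each $z\in Z$, such that $\dist(x,z)\le3\rho$ for every pair $(x,j)$ in the group of $z$. As long as the group of $z$
contains $b^3$ pairs with the same second coordinate $j$, replace them by the single pair $(z,j+3)$. This covers everything that they covered, and has the same cost. When no more replacements are possible, let $(x,j)$ be a pair of the group with $j$
maximum, and delete all pairs of the group with second coordinate at most $j-6$; everything that they cover is covered by $(x,j)$. Now each group has at most $6b^3$ terms, and the list has at most $2N/3+6b^4=N$ terms. This proves (2).

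\medskip
The set $\partial C\cup(C\cap U)$ is covered by $N+b\le19b^4$ balls of radius $(N+2)\rho$, and it includes $\partial C'$ for each $C'$ as in (2). Make it a bag. For each $C'$, take the tree-decomposition of $G[C'\cup\partial C']$ given by the inductive
hypothesis, and join the new bag to a bag including $\partial C'$. This completes the induction, and so proves \ref{decomp}.\bbox

\noindent{\bf Proof of \ref{main}.}\ \
By \ref{power}, $G^c$ has no $3$-fat $H$ minor. Apply \ref{sep} and \ref{decomp} to $G^c$, with $b=w+2$. We obtain a tree-decomposition of $G^c$ in which every bag is covered by $19(w+2)^4$ balls of radius $r$, where $r$ depends only on $H,w$. This is
also a tree-decomposition of $G$, and in $G$ the balls have radius $rc$. By \ref{source}, there is an $(L,C)$-quasi-isometry from $G^c$ to a graph of tree-width at most $19(w+2)^4$, where $L,C$ depend only on $H,w$. The same map is an $(Lc,Cc)$-quasi-isometry
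from $G$. This proves \ref{main}.\bbox

\noindent{\bf Proof of \ref{EP}.}\ \
We follow the argument for ordinary minors in~\cite{GM5}. Suppose that $kH$ is not a $c$-fat minor of $G$. Since $kH$ is a Halin minor, \ref{main} gives a tree-decomposition of $G$ in which every bag is covered by $f'$ balls of radius $\lambda'c$, where $f',\lambda'$ depend only on
$H,k$. For each $c$-fat model of $H$, with union $M$ say, the set $B(M,c)$ is connected, and so the bags that meet it form a subtree. No $k$ of these subtrees are pairwise disjoint, because the corresponding models would form a $c$-fat model of $kH$. Hence some set of at most
$k-1$ vertices of the tree meets all the subtrees. The corresponding bags are covered by $(k-1)f'$ balls of radius $\lambda'c$, and when we increase the radius to $(\lambda'+1)c$, their union meets every $c$-fat model of $H$. This proves \ref{EP}.\bbox

We have not determined all the graphs $H$ for which \ref{conj} holds. A natural next case is when $H$ has tree-width two; not every such graph is a Halin minor. Nor do we know whether the target graph in \ref{main} can always be chosen to have no $H$ minor.

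\begin{thebibliography}{99}

\bibitem{abrishami} T. Abrishami, J. Czy\.zewska, K. Kluk, M. Pilipczuk, M. Pilipczuk and P. Rz\k{a}\.zewski, ``On coarse tree decompositions and coarse balanced separators'', arXiv:2502.20182.

\bibitem{hyp} S. Albrechtsen, ``A coarse Menger theorem for hyperbolic graphs, finitely presented groups, and more'', arXiv:2606.17605.

\bibitem{ABBD} S. Albrechtsen, M. Bonamy, R. Bourneuf and J. Davies, ``The coarse Erd\H{o}s--P\'osa theorem'', arXiv:2609.29414.

\bibitem{AD} S. Albrechtsen and J. Davies, ``Counterexample to the conjectured coarse grid theorem'', arXiv:2508.15342.

\bibitem{K2t} S. Albrechtsen, M. Distel and A. Georgakopoulos, ``Excluding $K_{2,t}$ as a fat minor'', arXiv:2510.14644.

\bibitem{small} S. Albrechtsen, M. Distel and A. Georgakopoulos, ``Small counterexamples to the fat minor conjecture'', arXiv:2601.05761.

\bibitem{two} S. Albrechtsen, T. Huynh, R. W. Jacobs, P. Knappe and P. Wollan, ``A Menger-type theorem for two induced paths'', {\em SIAM J. Discrete Math.} {\bf 38} (2024), 1438--1450.

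\bibitem{K4} S. Albrechtsen, R. W. Jacobs, P. Knappe and P. Wollan, ``A characterisation of graphs quasi-isometric to $K_4$-minor-free graphs'', {\em Combinatorica} {\bf 45} (2025), article 61.

\bibitem{BPP} V. Bla\v{z}ej, M. Pilipczuk and E. Protopapas, ``A coarse Menger's theorem for planar and bounded genus graphs'', arXiv:2605.11112.

\bibitem{CC} C. Chekuri and J. Chuzhoy, ``Polynomial bounds for the grid-minor theorem'', {\em J. ACM} {\bf 63} (2016), article 40.

\bibitem{chepoi} V. Chepoi, F. F. Dragan, I. Newman, Y. Rabinovich and Y. Vax\`es, ``Constant approximation algorithms for embedding graph metrics into trees and outerplanar graphs'', {\em Discrete Comput. Geom.} {\bf 47} (2012), 187--214.

\bibitem{DHIM} J. Davies, R. Hickingbotham, F. Illingworth and R. McCarty, ``Fat minors cannot be thinned (by quasi-isometries)'', arXiv:2405.09383.

\bibitem{AS5} A. Divoux, T. Nguyen, A. Scott and P. Seymour, ``Asymptotic structure. V. The coarse Menger conjecture in bounded path-width'', arXiv:2509.08762.

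\bibitem{GP} A. Georgakopoulos and P. Papasoglu, ``Graph minors and metric spaces'', {\em Combinatorica} {\bf 45} (2025), article 33.

\bibitem{hick} R. Hickingbotham, ``Graphs quasi-isometric to graphs with bounded treewidth'', arXiv preprint, 2025.

\bibitem{liu} C.-H. Liu, ``Coarse Menger property of quasi-minor excluded graphs and length spaces'', arXiv:2605.10068.

\bibitem{mackay} J. M. Mackay, ``Existence of quasi-arcs'', {\em Proc. Amer. Math. Soc.} {\bf 136} (2008), 3975--3981.

\bibitem{manning} J. F. Manning, ``Geometry of pseudocharacters'', {\em Geom. Topol.} {\bf 9} (2005), 1147--1185.

\bibitem{counter} T. Nguyen, A. Scott and P. Seymour, ``A counterexample to the coarse Menger conjecture'', {\em J. Combin. Theory Ser. B} {\bf 173} (2025), 68--82.

\bibitem{AS1} T. Nguyen, A. Scott and P. Seymour, ``Asymptotic structure. I. Coarse tree-width'', arXiv preprint, 2025.

\bibitem{AS3} T. Nguyen, A. Scott and P. Seymour, ``Asymptotic structure. III. Excluding a fat tree'', arXiv:2509.09035.

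\bibitem{AS4} T. Nguyen, A. Scott and P. Seymour, ``Asymptotic structure. IV. A counterexample to the weak coarse Menger conjecture'', arXiv:2508.14332.

\bibitem{GM2} N. Robertson and P. D. Seymour, ``Graph minors. II. Algorithmic aspects of tree-width'', {\em J. Algorithms} {\bf 7} (1986), 309--322.

\bibitem{GM5} N. Robertson and P. D. Seymour, ``Graph minors. V. Excluding a planar graph'', {\em J. Combin. Theory Ser. B} {\bf 41} (1986), 92--114.

\end{thebibliography}
\end{document}
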